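# One-sided Church synthesis is decidable over every linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exibard, Filiot and Khalimov proved that one-sided Church games on deterministic register automata are solvable in exponential time over (ℕ,<) and (ℚ,<). We prove this for every linear order with finitely many arbitrary unary predicates. The order need not be countable or computable, and its first-order theory may be undecidable. We also solve each game over all orders at once: from the game one can compute finitely many regular orders such that the system wins over an order exactly when none of them embeds in it. As an application, CTL\* with order constraints is 2ExpTime-complete over every nonempty linear order.

## 1. Introduction

### 1.1 The games

Fix a finite set Γ of colours. A *chain* is a linear order whose points have colours in Γ. Colours encode finitely many unary predicates and constants. We write E ≤ D if E has a colour-preserving order embedding into D, and E ≡ D if E ≤ D ≤ E. The *type* of a tuple records its colours, equalities and inequalities.

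A *one-sided game* G consists of:

- a number k ≥ 1 of variables, and finite nonempty alphabets A and Σ;
- a finite set of states, with an initial state and priorities in {1,…,p};
- a transition function δ(q,a,τ,σ), where q is a state, a∈A, σ∈Σ and τ is a type of 2k-tuples.

The function δ is given by a table or by transitions with Boolean guards. We write |G| for the size of the description, and assume k,p ≤ |G|.

The game is played *on* a chain D. In round t = 0,1,…, Adam chooses a_t∈A and x_t∈Dᵏ, and then Eve chooses σ_t∈Σ. The state is updated using a_t, σ_t and the type of (x_{t−1},x_t), where x_{−1}=x_0. Eve wins if the largest priority seen infinitely often is even. By convention she wins on the empty chain. The game is determined because its winning condition is Borel [Mar].

The one-sided register-automaton games of [EFK] are a special case. Use one variable for the input and one for each register, give the initial register value its own colour, and let Adam lose if he updates a register incorrectly.

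### 1.2 Previous results

- Exibard, Filiot and Khalimov [EFK] solve one-sided games in ExpTime over ℕ and ℚ, and sketch an extension to ℤ. If both players choose data, the problem is undecidable over ℕ.
- Bhaskar and Praveen [BP] prove 2ExpTime-completeness for Constraint LTL games that are single-sided over ℤ, or are played over a domain with the completion property, such as ℚ or ℝ.
- Carapelle, Kartzow and Lohrey [CKL] prove that CTL\* with constraints over ℤ is decidable. Demri and Quaas [DQ] prove that it is 2ExpTime-complete, through an ExpTime emptiness test for constraint tree automata. That emptiness problem is a one-sided game.
- Demri and Gu [DG] treat constraint tree automata over domains with the completion property, or with amalgamation and compactness. Carapelle, Feng, Kartzow and Lohrey [CFKL] decide satisfiability over certain classes of tree-like domains, including the class of all ordinal trees.

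Orders coded by integer tuples of fixed length, such as ℤⁿ or ωⁿ, reduce to the integer case. Each of these results concerns particular domains or assumes a structural property. To my knowledge, no decidability result for arbitrary linear orders was known.

### 1.3 New results

For a linear order M and a chain E, let M×E be the sum of M copies of E. Let ω\* be the reverse of ω. A chain is *regular* if it is built from the empty chain 0 and the one-point chains c∈Γ by finitely many applications of

E+F,  ω×E,  ω\*×E,  ℚ×E.

**Theorem 1.** For every chain D there is an algorithm that decides who wins a one-sided game G on D in time poly(|G|)·2^{poly(k,p)}. If D has at least two points, the problem is ExpTime-complete for games with Boolean guards.

The algorithm depends on D through one finite expression. Some non-uniformity is unavoidable: a fixed game tests whether D is well-ordered, and this cannot be decided from a program for D. The next theorem is uniform.

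**Theorem 2.** From G one can compute regular chains F₁,…,F_m such that, for every chain D,

Adam wins G on D ⇔ F_i ≤ D for some i.

**Theorem 3.** Every countable chain D has an expansion by finitely many relations, of arity at most four, with the following property. Whenever Eve wins a one-sided game on D, she wins with a finite-state transducer that stores only Adam's previous tuple and tests only these relations.

### 1.4 Method

The reduction in [EFK] lets Adam announce types instead of values, provided that each individual play can be realised in D. This already fails for D = ω+1.

To see this, let Adam choose a value b. Eve then demands either a value above b or an infinite increasing sequence below b, and Adam wins if he meets the demand. Eve wins on ω+1 by making the first demand exactly when b=ω. Yet each demand on its own can be met. The example also shows that Theorem 3 is false without the additional relations.

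Our proof has two parts. Section 3 places any countable chain between the regular instances and the arbitrary instances of one finite term. Sections 4 and 5 show that one-sided games cannot distinguish these two families. For this, Adam announces comparisons between ordinal *ranks of intervals*, as well as comparisons between values.

The use of an ω-regular relaxation that is exact on finitely presented behaviours comes from [DD, EFK, BP, DQ]. Section 3 is in the spirit of Laver's analysis of order types [Lav], but needs only Kruskal's theorem. Section 6 follows the Valk–Jantzen approach to computing finite bases, in its formulation with ideals [GHK].

## 2. Preliminaries

A strategy for Adam is a map Σ\* → A×Dᵏ. Hence:

**(M)** If Adam wins on E and E ≤ D, he wins on D. If he wins on D, he wins on a countable subchain of D.

Let Reg be the countable set of regular chains up to isomorphism. Put J(D) = {F∈Reg : F ≤ D}.

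The four operations defining Reg are monotone, and each argument embeds in the result. So a homeomorphic embedding of expressions gives an embedding of their values. By Kruskal's tree theorem [Kru], (Reg,≤) is a well-quasi-order (wqo).

A *downset* is a downward closed set. An *ideal* is a nonempty directed downset. In a wqo, inclusion of downsets is well-founded, every downset is a finite union of ideals, and every upward closed set is generated by finitely many elements [GHK].

An order is *scattered* if it does not contain ℚ. By Hausdorff's theorem, the countable scattered orders are generated from 0 and 1 by finite sums, ω-sums and ω\*-sums [Ros].

### Terms

We use seven *kinds* κ. Each has a class C_κ of nonempty countable orders and standard members κ[n], for n ≥ 1. Powers are ordered lexicographically.

| κ | C_κ | κ[n] |
|---|---|---|
| fin | finite orders | n |
| ω | suborders of ω | ω |
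| ω\* | suborders of ω\* | ω\* |
| wo | well-orders | ωⁿ |
| wo\* | reversed well-orders | (ω\*)ⁿ |
| sc | scattered orders | ℤⁿ |
| η | all orders | ℚ |

*Terms* are built from 0 and the colours by T+T′ and κ×T. We require that fin never occurs inside the argument of a kind.

An *instance* of T replaces each occurrence of a kind κ by a member of C_κ. We write E ⊑ T if E embeds in some instance of T. The instance T[n] replaces every κ by κ[n], and is regular.

For κ ≠ fin, any countably many members of C_κ embed in a single member. Therefore:

**(U)** If T is fin-free, any countably many instances of T embed in a single instance.

## 3. Every countable chain is described by a term

**Theorem 4.** For every countable chain D there is a fin-free term T such that T[n] ≤ D for all n, and D ⊑ T.

For a nonempty set Δ = {c₁,…,c_r} of colours, put η_Δ = ℚ×(c₁+⋯+c_r). Every countable chain with colours in Δ embeds in η_Δ. Call a chain *basic* if it is empty, is a singleton, or is ≡ η_Δ for some Δ.

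**Lemma 5.** Every countable chain belongs to the least class that contains the basic chains and is closed under finite sums, ω-sums and ω\*-sums.

*Proof.* By Hausdorff's theorem, this class is closed under sums over countable scattered orders. We use induction on the set Δ of colours occurring in D. If D is empty or η_Δ ≤ D, then D is basic. Assume otherwise.

Call a convex subset of D *thin* if it is a scattered sum of convex sets, each of which is a singleton or misses a colour of Δ. By induction, it suffices to prove that D is thin.

Convex subsets of thin sets are thin, and so are convex sets that are scattered sums of thin sets. Put x∼y if the closed interval between x and y is thin. This is an equivalence relation with convex classes. Each class is countable, so it is a sum of thin sets over a suborder of ℤ. Hence each class is thin.

Suppose there are at least two classes. The set strictly between two distinct classes is not thin, since otherwise the classes would coincide. It therefore contains every colour of Δ. We can now embed η_Δ one point at a time, keeping the images in distinct classes strictly between two fixed classes. This contradicts our assumption, so D is a single class and is thin. ∎

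Call K ⊆ Reg *additive* if it is a nonempty downset closed under +. Write F ≼ F′ if F ≤ m×F′ for some finite m. This quasi-order contains ≤, so it is a wqo. Its ideals are exactly the additive sets. Moreover, F ≼ F′ implies ω×F ≤ ω×F′ and ω\*×F ≤ ω\*×F′.

**Lemma 6.** Let E = E₀+E₁+⋯ be an ω-sum of chains. There are an index i₀ and an additive set L such that

1. J(E_i) ⊆ L for all i ≥ i₀;
2. ω×F ≤ ∑_{i≥i₀}E_i for every F∈L.

*Proof.* The downsets L_i = ⋃_{j≥i} J(E_i+⋯+E_j) decrease with i. So they have a constant value L from some index i₀ on. This gives (1). Every member of L embeds in finite blocks of summands that start arbitrarily late. Taking successive blocks shows that L is closed under + and gives (2). ∎

The mirror statement holds for ω\*-sums.

**Lemma 7.** For every additive set K there is a fin-free term T_K such that

(a) T_K[n]∈K for all n;

(b) every countable chain E with J(E) ⊆ K satisfies E ⊑ fin×T_K.

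*Proof.* We use well-founded induction on K under inclusion. Put

K₊ = {F∈Reg : ω×F∈K},  K₋ = {F∈Reg : ω\*×F∈K}.

Both are ≼-downsets contained in K.

Suppose K₊ ≠ K. Write K₊ = L₁∪⋯∪L_r with each L_j additive. Each L_j is a proper subset of K, so by induction we can define

U₊ = ω×T_{L₁} + ⋯ + ω×T_{L_r}.

By (a) for the L_j, we have U₊[n]∈K for all n. We also claim:

(∗) If E = E₀+E₁+⋯ is countable and J(E) ⊆ K, then some tail ∑_{i≥i₀}E_i is ⊑ U₊.

Take i₀ and L from Lemma 6. Then L ⊆ K₊ by Lemma 6(2). In fact L ⊆ L_j for some j. Otherwise choose F_j∈L∖L_j for each j; their sum lies in L but in no L_j. By (b) for L_j and by (U), there is one instance V of T_{L_j} such that each E_i with i ≥ i₀ embeds in a finite multiple of V. The tail then embeds in ω×V. This proves (∗).

If K₊ = K, put U₊ = 0. Define U₋ symmetrically. Let U₀ be the sum of all one-point chains and all chains η_Δ that belong to K, written as a term. Put U = U₀+U₊+U₋, so that U[n]∈K for all n. Define

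- T_K = U, if K₊ ≠ K and K₋ ≠ K;
- T_K = wo×U, if K₊ = K and K₋ ≠ K;
- T_K = wo\*×U, if K₊ ≠ K and K₋ = K;
- T_K = sc×U, if K₊ = K₋ = K.

The equality K₊ = K says that K is closed under F ↦ ω×F, and similarly for K₋. Also ℤ×F = ω\*×F + ω×F. This gives (a) in all four cases.

We prove (b) by induction on the construction of E in Lemma 5. Summands of E inherit the hypothesis J(E) ⊆ K, and every instance of U embeds in an instance of T_K.

If E is basic, then E ⊑ U₀. Finite sums are handled by (U). Let E = E₀+E₁+⋯.

- If K₊ ≠ K, apply (∗) to a tail and the induction hypothesis to the finitely many earlier summands.
- If K₊ = K, then T_K = κ×U with κ∈{wo,sc}. By induction and (U), there are one instance V of U, finite numbers m_i and orders M_i∈C_κ with E_i ≤ m_i×M_i×V. The order ∑_{i<ω} m_i×M_i belongs to C_κ, so E ⊑ T_K.

The case of an ω\*-sum is symmetric. ∎

*Proof of Theorem 4.* Use induction on the construction of D in Lemma 5. Basic chains and finite sums are immediate.

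For an ω-sum, take i₀ and L from Lemma 6, and let E be the tail starting at i₀. By Lemmas 6(2) and 7(a), ω×T_L[n] ≤ E for all n. By Lemmas 6(1) and 7(b), together with (U), E ⊑ ω×T_L. Put the terms for the finitely many earlier summands in front of ω×T_L. The case of an ω\*-sum is symmetric. ∎

## 4. Realising tree-shaped order constraints

### 4.1 Systems

A *system* is a set P covered by finite linearly ordered *bags* B_v of bounded size, one for each node v of the tree Σ\*. We require that:

- the nodes whose bags contain a given point form a connected set;
- any two bags order their common points in the same way.

Write x→y, and call this an *edge*, if x precedes y in some bag.

**(Triangle)** If x₀→⋯→x_m with m ≥ 2, and x₀ and x_m share a bag, then some bag contains x₀, x_m and an x_i with 0<i<m.

Indeed, consider the nodes containing x₀, those containing x_m, and those containing some interior point of the path. These three sets are connected and intersect pairwise. In a tree, such sets have a common node.

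It follows that → is acyclic. A shortest cycle x₀→⋯→x_m→x₀ would have m ≥ 2. In the bag given by (Triangle), either x_i→x₀ or x_m→x_i, and both give a shorter cycle.

The transitive closure < of → is therefore a strict partial order on P, and it agrees with the order of each bag. Write (x,y) = {z∈P : x<z<y}.

Let P_v° be the set of points that occur only at proper descendants of v. Connectedness gives:

**(Separation)** A point outside P_v° that shares a bag with a point of P_v° belongs to B_v.

For a<b in B_v, put I(v,a,b) = (a,b)∩P_v°. Call the system *regular* if these posets fall into finitely many isomorphism classes.

The order on B_v∪P_v° is generated by the bags at v and below. Indeed, a path that leaves this set leaves and re-enters through B_v, so the excursion can be replaced by an edge of B_v. Also, two points of this set that share a bag outside the subtree of v both lie in B_v. Consequently, a system with finitely many isomorphism types of subtree systems is regular.

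### 4.2 Ranks

Suppose every bag has the same least point ⊥ and the same greatest point ⊤. A *κ-ranking* assigns an ordinal ρ(x,y) to each edge x→y. Whenever x<z<y lie in a common bag, it must satisfy

ρ(x,z) ≤ ρ(x,y)  and  ρ(z,y) ≤ ρ(x,y),

with the following strictness.

| κ | Required strict inequalities |
|---|---|
| fin | both |
| ω | both, if y ≠ ⊤ |
| ω\* | both, if x ≠ ⊥ |
| wo | the first |
| wo\* | the second |
| sc | at least one |
| η | none |

**Lemma 8.** If M∈C_κ, then all pairs x<y in ⊥+M+⊤ can be assigned ordinals so that these conditions hold for all triples.

*Proof.* For fin, ω and ω\*, use the number of points between x and y, taking ω if it is infinite. For wo, use the order type of (x,y). For wo\*, use the order type of its reverse. For η, use 0.

For sc, define sets R_α of pairs by recursion. A pair x<y is in R_α if, for every z between them, at least one of the pairs x<z and z<y is in ⋃_{β<α}R_β. By induction, each R_α is closed under passing to subintervals.

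A pair lying in no R_α can be split into two pairs lying in no R_α. Repeating this would produce a dense subset of M, which is impossible. So every pair lies in some R_α, and we take the least such α. ∎

For regular systems there is a converse in which the target is a standard member of C_κ.

**Theorem 9.** If a regular system has a κ-ranking, then for some n there is a strictly increasing map P∖{⊥,⊤} → κ[n].

The map may identify incomparable points.

*Proof.* For η, embed a linear extension of the countable poset P into ℚ. The kinds ω\* and wo\* are mirror images of ω and wo. For the remaining kinds, let 𝓛 be the class of

- finite orders, if κ is fin or ω;
- orders that embed in some κ[n], if κ is wo or sc.

Call a subset of P *small* if it has a strictly increasing map into a member of 𝓛. Subsets of small sets are small. By regularity, there is a single nonempty M∈𝓛 into which every small I(v,a,b) has a strictly increasing map.

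**Step 1.** We show the following for all x<y in P.

(A) If (x,y) is small, it has a strictly increasing map into m×M for some finite m.

(B) If (x,y) is not small, then some I(v,a,b) with x ≤ a<b ≤ y is not small. In particular, a→b is an edge and (a,b) is not small.

Let S be the finite union of the bags of depth at most d, where d is large enough that x,y∈S. The set (x,y)∖S is the disjoint union of the sets X_v = (x,y)∩P_v° with |v|=d.

Suppose X_v is nonempty. By (Separation), each z∈X_v satisfies x ≤ s<z<s′ ≤ y for some s,s′∈B_v. Hence X_v = I(v,a,b), where a is the least point of B_v with a ≥ x and b is the greatest with b ≤ y.

For both (A) and (B), it now suffices to map (x,y) into some m×M, assuming that every X_v has a strictly increasing map f_v into M. Put

g(z) = |{s∈S : s ≤ z}| + |{s∈S : s<z}|.

This function is weakly increasing and has finite range. Let z<z′ lie in (x,y). If z ≤ s ≤ z′ for some s∈S, then g(z)<g(z′). Otherwise, (Separation) shows that z and z′ lie in the same X_v. So the map sending z∈X_v to (g(z),f_v(z)), and using any second coordinate for z∈S, is strictly increasing.

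**Step 2: the kinds wo and sc.** Consider a path x₀→⋯→x_m for which x₀→x_m is also an edge. Induction on m, splitting the path by (Triangle), gives the following:

(C) Every edge of the path has rank at most ρ(x₀,x_m). For sc, at most one edge attains this rank. For wo, only the last edge can attain it.

Suppose (⊥,⊤) is not small. Choose an edge x→y of least rank such that (x,y) is not small. Let z∈(x,y).

For wo, the interval (x,z) is small. Otherwise (B) gives an edge a→b with x ≤ a<b ≤ z<y and (a,b) not small. This is a non-final edge of a path from x to y. By (C) it has smaller rank, a contradiction.

For sc, at least one of (x,z) and (z,y) is small. Otherwise (B) gives two edges with non-small intervals, one on each side of z. They lie on a common path from x to y. By (C), one of them has smaller rank, a contradiction.

Let X = {z∈(x,y) : (x,z) is small}. This set is downward closed in (x,y). Enumerate it as z₀,z₁,…, and assign to each z∈X the least i with z ≤ z_i. This assignment is weakly increasing. Its i-th fibre is contained in (x,z_i)∪{z_i}, so by (A) it has a strictly increasing map into a finite multiple of M. Concatenating these maps gives a strictly increasing map X → ω×M.

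For wo, X is all of (x,y), and ω×M∈𝓛. For sc, the mirror argument maps (x,y)∖X into ω\*×M. Thus (x,y) maps into ω×M + ω\*×M, which belongs to 𝓛. In both cases (x,y) is small, a contradiction. Hence (⊥,⊤) is small, as required.

**Step 3: the kinds fin and ω.** Here a set is small exactly when its totally ordered subsets have bounded finite size. We claim that every I(v,a,b) is small, provided b ≠ ⊤ when κ=ω.

Choose a counterexample with ρ(a,b) least. Let C be a nonempty finite totally ordered subset of I(v,a,b). Extend it to a path from a to b, and let Z ⊇ C be the interior of that path. We find a node w and a point s∈Z such that

a,s,b∈B_w  and  C ⊆ B_w∪P_w°.

If Z meets B_v, take w=v. Otherwise Z ⊆ P_v° by (Separation). The nodes whose bags meet Z then form a connected set of proper descendants of v. Let w be its topmost node, and take s∈Z∩B_w. Each of a and b occurs both at v and at a node of this connected set, so it occurs at w.

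In either case,

C ⊆ B_w ∪ I(w,a,s) ∪ I(w,s,b).

Both ρ(a,s) and ρ(s,b) are smaller than ρ(a,b), so the last two sets are small. Therefore |C| ≤ |B_w|+2|M|. Bags have bounded size, so I(v,a,b) is small. This contradiction proves the claim.

For fin, (B) now shows that (⊥,⊤) is small. For ω, it shows that (⊥,y) is small for every y∉{⊥,⊤}. Map such a point y to the largest size of a totally ordered subset of (⊥,y). This map into ω is strictly increasing. ∎

## 5. Reduction to a finite game

Fix a game G and a term T. Let O be the set of occurrences of kinds in T, and let κ_o be the kind at o∈O.

### 5.1 Codes

Consider an instance of T with index orders M_o. A *code* consists of a colour leaf λ of T and a coordinate in M_o for every o∈O. It denotes the point selected by λ and the coordinates at the ancestors of λ. The other coordinates are ignored.

The colour of the point is that of λ. To compare two coded points, inspect the occurrences above both leaves, starting from the root. The first differing coordinate decides the comparison. If there is none, the left-to-right order of the leaves decides, and equal leaves give equal points.

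So the type of a tuple is determined by its leaves and by the comparisons within each coordinate. The rule does not depend on the instance.

### 5.2 The game G_T

Use the set of names

N = {⊥, ⊤, u₁,…,u_k, u′₁,…,u′_k}.

Unprimed names stand for the previous tuple and primed names for the current one. The partial injection sh sends u′_i to u_i and fixes ⊥ and ⊤. It acts componentwise on N².

In each round of G_T, Adam announces a letter of A, k colour leaves of T, and the following for each o∈O.

1. A total *value preorder* on N, with ⊥ strictly below and ⊤ strictly above all other names.
2. A total *rank preorder* on N². Pairs whose components are tied in the value preorder must be tied. For all names x<z<y, the pairs (x,z), (z,y) and (x,y) must satisfy the inequalities of a κ_o-ranking.

In round 0, each u_i must be tied with u′_i. In later rounds, each preorder must *follow* its predecessor: for r,r′ in the domain of sh, we have r ≤ r′ in the previous round exactly when sh(r) ≤ sh(r′) in the current round. Adam loses if he has no legal move.

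Eve answers with a letter of Σ. The previous and current leaves, together with the value preorders, determine a type by §5.1. (In round 0 the current leaves also serve as the previous ones.) The state of G is updated using this type.

A *descending thread* consists of an occurrence o and pairs r_t∈N² in the domain of sh, for all t from some t₀ on, such that

sh(r_t) ≥ r_{t+1} in the rank preorder for o in round t+1,

with strict inequality infinitely often. Adam wins an infinite play if it has no descending thread and the largest priority seen infinitely often is odd.

**Lemma 10.** The winner of G_T has a finite-memory winning strategy. The winner can be computed in time poly(|G|)·2^{poly(k,p,|T|)}.

*Proof.* There are at most |A|·2^{poly(k,|T|)} announcements. A position need only store a state of G and the last two announcements.

A nondeterministic Büchi automaton with O(|T|k²) states recognises the plays that have a descending thread. Determinisation and complementation give a parity automaton with 2^{poly(k,|T|)} states and poly(k,|T|) priorities.

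After taking the product, Adam's objective is a conjunction of two parity conditions. A latest appearance record on pairs of priorities turns it into one parity condition with poly(k,p,|T|) priorities, at the cost of a factor 2^{poly(k,p,|T|)}. Positional determinacy of the resulting game gives finite memory. These standard constructions are described in [GTW].

Finally, a parity game with n positions and d priorities can be solved in time polynomial in n+2ᵈ [CJK]. ∎

**Proposition 11.**

1. If Eve wins G_T, she wins G on every chain D ⊑ T.
2. If Adam wins G_T, he wins G on T[n] for some n.

*Proof of (1).* Embed D in an instance of T with index orders M_o, and fix a code for each point of D. Take ranks ρ_o on ⊥+M_o+⊤ from Lemma 8. Set ρ_o(x,y)=0 when x ≥ y.

Each move of Adam in G now determines a legal announcement: read off the leaves, compare the coordinates, and compare their ranks. Eve answers as her winning strategy in G_T prescribes. There is no descending thread, because ranks are ordinals. So she wins through the parity condition. The state sequences in the two games are the same.

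*Proof of (2).* Fix a finite-memory winning strategy for Adam. Label each v∈Σ\* by the announcement he makes after Eve has played v. This labelled tree has finitely many distinct subtrees.

Fix o∈O. At each node, take the quotient of N by the ties of the value preorder. For every r in the domain of sh, glue the class of r at a node to the class of sh(r) at each child.

Since the preorders follow one another, each gluing map is a partial order isomorphism. Since the nodes form a tree, no two distinct classes at one node become identified. For the same reason, a point common to a parent and a child is glued directly across that tree edge. We obtain a system P with endpoints ⊥ and ⊤. It is regular by the last paragraph of §4.1.

Applying the same construction to the rank preorders gives a system R.

*The poset R is well-founded.* Otherwise there is an infinite path z₀←z₁←⋯ of distinct points. For each d, only finitely many of them occur at depth at most d. By (Separation), a tail of the path lies in R_{v_d}° for a single node v_d of depth d. These nodes form a branch.

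For all d large enough that z₀ occurs at depth at most d, let j_d be the largest index j with z_j∉R_{v_d}°. Put s_d = z_{j_d}. By (Separation), s_d is in the bag at v_d. The indices j_d are nondecreasing and unbounded, so s_d ≥ s_{d+1}, with strict inequality infinitely often.

The nodes containing some z_j with j>j_d form a connected set of proper descendants of v_d. They therefore all lie at or below v_{d+1}. Since s_d shares a bag with z_{j_d+1}, it also belongs to the bag at v_{d+1}. So s_d has a name r_d at v_d such that sh(r_d) names it at v_{d+1}. These names form a descending thread in a play won by Adam, a contradiction.

*The system P has a κ_o-ranking.* For an edge x→y, choose a node containing both points, and names r,r′ for them there. Let ρ(x,y) be the ordinal height in R of the point named (r,r′) at that node.

The condition on ties makes this independent of the names. It is also independent of the node: the nodes containing both x and y form a connected set, and the corresponding rank points are glued along each of its edges. The ranking inequalities hold by the rules for announcements.

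*Adam's strategy.* Theorem 9 gives, for each o, a strictly increasing map f_o from P∖{⊥,⊤} into κ_o[n]. Since O is finite, we can use the same n for all o.

After Eve has played v, Adam plays the letter announced at v and the following tuple of T[n]. Its i-th point has the i-th announced leaf. Its coordinate at o is the value of f_o on the point named u′_i at v.

Each f_o is an order embedding on each bag minus its endpoints. So the actual comparisons of coordinates are the announced ones. By §5.1, the types and the state sequences also agree. Hence Adam wins G on T[n]. ∎

**Corollary 12.** For every chain D, Adam wins G on D if and only if he wins G on some member of J(D).

*Proof.* One direction is (M). For the other, (M) lets us assume that D is countable. Take T from Theorem 4. If Adam wins on D, then Eve does not win G_T, by Proposition 11(1). So Adam wins G_T, and by Proposition 11(2) he wins on some T[n]∈J(D). ∎

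### 5.3 Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Since Reg is countable, D has a countable subchain D₀ with J(D₀)=J(D). By Corollary 12, every game has the same winner on D₀ as on D.

Fix a term T for D₀ from Theorem 4. By Proposition 11 and (M), the winner of G on D₀ is the winner of G_T. The term T does not depend on G, so Lemma 10 gives the upper bound.

For hardness, simulate an alternating polynomial-space Turing machine. Adam must keep two variables distinct and unchanged. Every other variable must equal one of these two, and so stores a bit. Guards of polynomial size force the first tuple to encode the initial configuration and each later tuple to encode a successor configuration. Adam's letters select existential transitions and Eve's letters select universal ones. A violation leads to a sink won by Eve, and acceptance leads to a sink won by Adam. All other states have even priority. Adam wins exactly when the machine accepts. ∎

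*Proof of Theorem 3.* Take T from Theorem 4. Fix codes and ranks as in the proof of Proposition 11(1). They do not depend on G. Expand D by

- unary relations identifying the leaves;
- binary relations comparing each coordinate;
- the relations ρ_o(x,y) ≤ ρ_o(x′,y′), where each argument is ⊥, ⊤ or the o-coordinate of a point.

If Eve wins G on D, she wins G_T by Proposition 11(2) and (M). She has a finite-memory winning strategy there. The announcement fed to that strategy is determined by Adam's letter and by the listed relations on (x_{t−1},x_t). ∎

## 6. Solving a game on all chains at once

We first extend the description by terms to arbitrary downsets. We use the following theorem [KP; see also GHK]. Let X be a wqo, and order X\* by Higman's subword embedding. Then every downset of X\* is a finite union of finite concatenations of sets of two forms: Y∪{ε} with Y an ideal of X, and W\* with W a downset of X.

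**Lemma 13.** For every downset K ⊆ Reg there are terms T₁,…,T_ℓ such that T_j[n]∈K for all j and n, and every F∈K satisfies F ⊑ T_j for some j.

*Proof.* Let X be the disjoint union of three quasi-orders:

- the finite set of one-point chains and chains η_Δ, ordered by equality;
- a copy of (Reg,≼), in which F has *value* ω×F;
- a copy of (Reg,≼), in which F has *value* ω\*×F.

An element of the first part is its own value. The value of a word is the sum of the values of its letters. Then X is a wqo, and evaluation X\* → Reg is monotone. It is surjective up to ≡, because ℚ×F is either empty or ≡ η_Δ, where Δ is the set of colours of F.

For each ideal Y of X we define a fin-free term V_Y. If Y is a singleton of the first part, use that chain. Otherwise Y is a copy of an additive set L, and we use ω×T_L or ω\*×T_L accordingly. By Lemma 7, every letter of Y has value ⊑ V_Y, and every V_Y[n] is the value of a letter of Y.

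Decompose the preimage of K in X\* by the quoted theorem. Turn each concatenation into a sum of terms, replacing

- Y∪{ε} by V_Y;
- W\* by fin×(V_{Y₁}+⋯+V_{Y_r}), where W = Y₁∪⋯∪Y_r is a decomposition into ideals.

Let T be the resulting term. Each T[n] is the value of a word in the concatenation, and so lies in K. By (U), the value of every word in the concatenation is ⊑ T. ∎

We need two classical facts about monadic second-order logic (MSO) on countable chains [Rab, She; see also CCP]. First, validity is decidable. Second, a satisfiable sentence has a model that is empty or is built from singletons by finitely many sums, ω-powers, ω\*-powers and dense shuffles. A dense shuffle of nonempty countable chains is ≡ η_Δ for its set Δ of colours. So such a model is ≡ a regular chain.

**Lemma 14.** For a regular chain F and a term T, the properties "F ≤ D" and "D ⊑ T" of countable chains D are effectively MSO-definable.

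*Proof.* For F ≤ D, use induction on the expression for F. Empty and one-point chains are immediate. For a sum, quantify over a cut. Now let F′ be nonempty.

- ω×F′ ≤ D holds exactly when D has a subset of order type ω with a copy of F′ between any two consecutive points. The case of ω\* is symmetric.
- ℚ×F′ ≤ D holds exactly when D has a subset with at least two points in which every colour of F′ occurs between any two points.

For D ⊑ T, use induction on T. The cases 0, c and + are again immediate. In a term κ×U, the argument U is fin-free. By (U), a nonempty D satisfies D ⊑ κ×U exactly when it has a partition into convex sets, each ⊑ U, whose quotient order belongs to C_κ.

Each class C_κ is MSO-definable. It remains to quantify over convex partitions. A subset Z ⊆ D codes the partition into maximal convex sets contained in Z or in its complement. Every convex partition has such a code, because every countable order has a two-colouring with no monochromatic convex set of two or more points.

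To construct this colouring, first alternate the colours within each non-singleton maximal block of points at finite distance from one another. Then enumerate the intervals [x,y], x<y, that contain no two adjacent points. In each, give different colours to two interior points not yet coloured. Colour the remaining points arbitrarily. ∎

*Proof of Theorem 2.* A *certificate* consists of expressions for regular chains F₁,…,F_m and terms T₁,…,T_ℓ such that:

1. Adam wins G on every F_i;
2. Eve wins every G_{T_j};
3. every countable chain D satisfies F_i ≤ D for some i, or D ⊑ T_j for some j.

These conditions are decidable. For (1), an expression for F_i is a term T with T[n]=F_i for all n, so Proposition 11 and Lemma 10 apply. For (2), use Lemma 10. For (3), use Lemma 14 and the decidability of MSO.

A certificate exists. Let F₁,…,F_m generate the upward closed set of regular chains on which Adam wins. Apply Lemma 13 to its complement to obtain T₁,…,T_ℓ. Adam wins on no T_j[n], so (2) follows from Proposition 11(2). The alternative in (3) holds for all regular chains, is invariant under ≡, and is MSO-definable. By the second MSO fact, it holds for all countable chains.

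The algorithm enumerates candidates until it finds a certificate, and outputs F₁,…,F_m.

If F_i ≤ D, Adam wins on D by (1) and (M). Conversely, if he wins on D, he wins on a countable subchain D′. By (2) and Proposition 11(1), D′ ⊑ T_j fails for every j. By (3), some F_i embeds in D′, and hence in D. ∎

## 7. Consequences and limits

**Corollary 15.** If Adam wins G on some uncoloured ordinal, then the least such ordinal is below ω^ω. One can decide whether it exists, and compute it. In particular, every game has the same winner on all ordinals α ≥ ω^ω.

*Proof.* Apply Theorem 2 and keep the F_i that are well-ordered. A regular well-order is an ordinal below ω^ω. Whether a regular chain is well-ordered, and its Cantor normal form if it is, can be computed from its expression. ∎

CTL\* with constraints over D, as defined in [CKL], is interpreted on Kripke structures whose nodes assign values in D to variables. Its atomic constraints are Xⁱx < Xʲy, Xⁱx = Xʲy and colour tests on Xⁱx. We write the exponents in unary.

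**Corollary 16.** For every nonempty chain D, satisfiability of CTL\* with constraints over D is 2ExpTime-complete.

*Proof.* Over any domain, a satisfiable formula φ has a model on a full tree whose degree is linear in |φ| and computable from φ [CKL].

Let each node also store the values at its last e ancestors, where e is the largest exponent in φ. This needs polynomially many variables. Replace each constraint with largest exponent j by Xʲπ, where π is a new proposition. The intended truth value of π at a node is determined by the type of the tuple stored there.

The resulting ordinary CTL\* formula has an equivalent nondeterministic parity tree automaton of doubly exponential size with exponentially many priorities [EJ, GTW].

Form a game in which Adam supplies the tuple, the propositions and a transition of this automaton, and Eve chooses a child. Guards check that stored values are copied correctly and that the new propositions have their intended truth values. Adam wins if these checks succeed and the branch is accepting. He has a winning strategy exactly when φ is satisfiable.

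Here |G| is doubly exponential and k+p is exponential, so Theorem 1 gives the upper bound. Hardness holds already without constraints [VS]. ∎

Neither one-sidedness nor linearity can be dropped from Theorem 1. Two-sided games are undecidable over ℕ [EFK]. For partial orders, take an undecidable set S ⊆ {3,4,…}, and let D be the disjoint union of the 2n-element crowns for n∈S. The comparability graph of the 2n-element crown is a cycle of length 2n. So Adam wins the one-round game that asks him to exhibit this crown exactly when n∈S.
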